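\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Leb}{\mathcal{L}^d}
\newcommand{\ep}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cv}{C_k^{\mathrm{var}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\elim}{ess\,lim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thms}{Theorem}[subsection]
\newtheorem{cors}[thms]{Corollary}
\newtheorem{lems}[thms]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[thms]{Remarks}

\begin{document}

\title[Curvatures of self-similar random fractals]{A short proof of the limit theorem for curvatures of self-similar random fractals}
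\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Z\"ahle, the total Lipschitz-Killing curvatures $C_k(F(\ep))$ of the parallel sets of a self-similar random set $F$ of dimension $D$, multiplied by $\ep^{D-k}$, have limits in the mean and almost surely. We give a simpler proof. The cylinders near the boundary are counted by a submultiplicative sequence, and the geometric estimates are reduced to a midpoint argument and the Steiner formula. A decoupling argument shows that the first moment condition on the curvatures in the theorem is indeed sufficient.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The random recursive constructions of Falconer \cite{Fa86}, Mauldin and Williams \cite{MW86} and Graf \cite{Gr87} produce compact sets $F\subset\rd$ which, when not empty, have almost surely a fixed Hausdorff dimension $D$. Finer information is carried by the parallel sets $F(\ep)$ for small $\ep$. Gatzouras \cite{Ga00} found the asymptotics of their volume $C_d(F(\ep))$. Winter \cite{Wi08} treated all total curvatures $C_k(F(\ep))$ for deterministic sets with polyconvex parallel sets. Z\"ahle \cite[Theorem 2.3.8]{Za11} extended both results. Under the strong open set condition and, for $k\le d-2$, a regularity and an integrability condition, her theorem gives integral formulas for
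$$\elim_{\ep\to0}\ep^{D-k}\,\E C_k(F(\ep))\qquad\text{and}\qquad \elim_{\ep\to0}\ep^{D-k}\,C_k(F(\ep))\quad\text{w.p.1}$$
in the non-lattice case, and corresponding limits along geometric sequences in the lattice case. The closest later works are by Winter and Z\"ahle \cite{WZ13}, on deterministic sets, and by Rataj, Winter and Z\"ahle \cite{RWZ23,RWZ25}, on the mean values in more general random models.

The aim of this paper is a simpler proof of that theorem (Theorem \ref{main} below). We keep the reduction to the renewal theorem for branching random walks from \cite{Ga00,Za11}, and the use of locality from \cite{Wi08,Za11}. The work lies in verifying the hypotheses of the renewal theorem, and there we proceed differently in three places.

First, one has to count the cylinders close to the boundary of the first iterate of the open set. In \cite{Za11} this is done by means of words with forbidden subwords, a comparison taken from \cite[Lemma 5.4.1]{Wi08}, and a recursion along a Markov stopping. The papers \cite{WZ13,RWZ23,RWZ25} rely on the same scheme. We keep its underlying idea, that the strong open set condition forces a loss of mass. But we sum over generations, and then the count reduces to the inequality $a_{m+n}\le a_ma_n$ (Lemma \ref{count}).

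Second, one needs a curvature bound for large parallel sets and continuity of $C_k(F(r))$ in $r$. The former is proved in \cite{Za11} by transporting normal cycles, and the proof of the latter is completed in the appendix of \cite{RWZ23}. We obtain both from one elementary lemma, without currents (Lemma \ref{steep}).

Third, the curvature per cylinder and the number of cylinders are estimated in \cite{Za11} separately in the mean. These variables are dependent, so a further argument is needed for their product unless the first one is bounded. (In \cite{RWZ23} a bound on a conditional expectation is assumed.) We supply such an argument under the original condition. It is the only step in which we use the lower bound $r_{\min}$ for the contraction ratios on which the proof in \cite{Za11} relies.

Section \ref{background} lists the facts on curvature measures that we quote. Section \ref{model} contains the model, the renewal theorem and the main results, which are proved in Section \ref{proofs}. The Appendix deals with parallel sets of arbitrary compact sets. No result of \cite{Za11} is used.

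\section{Background on curvature measures of parallel sets}\label{background}

For a closed set $K\subset\rd$ let $d_K$ be its distance function, $|K|$ its diameter, $K(r):=\{d_K\le r\}$, and $\widetilde{K(r)}$ the closure of $K(r)^c$. Balls $B(x,r)$ are closed, and $\Leb$ is Lebesgue measure.

A closed set $X$ has \emph{reach} at least $\eta>0$ if every $z$ with $d_X(z)<\eta$ has a unique nearest point $\Pi_Xz$ in $X$. Its curvature measures are then the coefficients in Federer's \emph{Steiner formula} \cite[Theorem 5.6]{Fe59}: for $0<t<\eta$ and bounded Borel sets $B$,
\begin{equation}\label{steiner}
\Leb\{z:\,0<d_X(z)\le t,\ \Pi_Xz\in B\}=\sum_{k=0}^{d-1}\kappa_{d-k}\,t^{d-k}\,C_k(X,B),
\end{equation}
where $\kappa_j$ is the volume of the unit ball in $\R^j$. The \emph{normal cone} of $X$ at $x\in X$ is the closed convex cone of all $n$ with $\langle n,w\rangle\le0$ for every tangent vector $w$ of $X$ at $x$.

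Let $K$ be compact and $r>0$. The pair $(r,K)$ is \emph{regular} if $\widetilde{K(r)}$ has positive reach and none of its normal cones contains a line. For such pairs one puts
$$C_k(K(r),\cdot):=(-1)^{d-1-k}C_k\big(\widetilde{K(r)},\cdot\big),\qquad k\le d-1 .$$
For $k=d-1$ this is half the Hausdorff measure $\mathcal H^{d-1}$ on $\partial K(r)$. The latter is finite for all pairs and serves as the definition in general. (The normalization plays no role below.) Further, $C_d(K(r),\cdot)$ is Lebesgue measure on $K(r)$. For $k\le d-2$ irregular pairs receive the zero measure, and $K=\emptyset$ counts as regular with zero measures. We write $\Cv$ for the variation measure and omit the second argument when it is $\rd$.

The following properties are standard; see \cite{Fe59,RZ19}, and \cite[Section 2]{RWZ23} for the joint measurability in $r$ and $K$ that we use without mention.
\begin{itemize}
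\item \emph{Support.} $C_k(K(r),\cdot)$ is concentrated on $K(r)$, and on $\partial K(r)$ if $k\le d-1$.
\item \emph{Scaling.} $C_k((SK)(ar),SB)=a^kC_k(K(r),B)$ for every similarity $S$ with ratio $a$.
\item \emph{Locality.} If $K(r)\cap G=K'(r)\cap G$ for an open set $G$, and both pairs are regular in case $k\le d-2$, then $C_k(K(r),\cdot)$ and $C_k(K'(r),\cdot)$ agree on the Borel subsets of $G$.
\end{itemize}
We call a function \emph{continuous off a null set} if its restriction to the complement of some Lebesgue null set is continuous. For every compact $K$ this holds for $r\mapsto C_d(K(r))$, which is monotone. It also holds for $r\mapsto C_{d-1}(K(r))$. Indeed, outside a countable set $2C_{d-1}(K(r))$ is the derivative of the volume \cite[Corollary 2.5]{RW10}, and $r^{1-d}$ times this derivative is non-increasing \cite{St76}.

\section{The random model and the main results}\label{model}

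\subsection{Random recursive constructions}

Let $J\subset\rd$ be a non-empty compact set which is the closure of its interior $U$. Let $(S_1,\dots,S_\nu)$ be a random system of contracting similarities with ratios $r_i\in(0,1)$, where $\nu\ge0$ is random and $1<\E\nu<\infty$. We assume the \emph{open set condition}: w.p.1 the sets $S_iU$ are disjoint subsets of $U$.

Attach an independent copy $(S_{\s1},\dots,S_{\s\nu_\s})$ of this system to each finite word $\s$ over $\N$, including the empty word $0$, and let $\Omega$ be the resulting product space. The random tree $\T$ contains $0$ and, together with $\s$, the words $\s1,\dots,\s\nu_\s$. Its $n$th generation is $\T_n$, and $\s^-$ is the parent of $\s\ne 0$. For $\s=\s_1\ldots\s_n\in\T$ let $\bar S_\s:=S_{\s_1}\circ S_{\s_1\s_2}\circ\dots\circ S_\s$, with ratio $\bar r_\s$, and put $J_\s:=\bar S_\s J$, $U_\s:=\bar S_\s U$. The \emph{self-similar random set} is
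$$F:=\bigcap_{n\ge1}\ \bigcup_{\s\in\T_n}J_\s .$$
The shift $\theta_\s$ is given by $(\theta_\s\omega)_\tau:=\omega_{\s\tau}$, and $X^\s:=X\circ\theta_\s$ for any random element $X$. Thus $X^\s$ is a copy of $X$, independent of the systems at all words not beginning with $\s$. The cylinders of $F$ are the sets $F_\s:=\bar S_\s(F^\s)\subset J_\s$.

Let $D$ be the solution of $\E\sum_{i\le\nu}r_i^D=1$. Then $0<D\le d$, since $\E\nu>1$ and $\sum_i r_i^d\le1$. By independence, $\E\sum_{\s\in\T_n}\bar r_\s^{\,p}=(\E\sum_ir_i^p)^n$ for $p\ge 0$. The choice $p=D+1$ shows that $\sum_{\s\in\T}\bar r_\s^{D+1}$ has finite mean. Hence, w.p.1,
\begin{equation}\label{finite}
\{\s\in\T:\bar r_\s>u\}\ \text{ is finite for every }u>0 .
\end{equation}

\subsection{The renewal theorem}

Put $W_\s:=|\ln\bar r_\s|$ and
$$\mu:=\E\sum_{i\le\nu}\delta_{W_i},\qquad \lambda(D):=\E\sum_{i\le\nu}r_i^D|\ln r_i|,\qquad M_\infty:=\lim_{n\to\infty}\sum_{\s\in\T_n}\bar r_\s^D .$$
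The last limit is that of a non-negative martingale. For a real process $\phi$ on $\Omega$ which vanishes for $t<0$ let
$$Z_t[\phi]:=\sum_{\s\in\T}\phi^\s_{t-W_\s}.$$

\begin{thms}[Nerman, Gatzouras]\label{renewal}
Suppose that the paths of $\phi$ are right-continuous with left limits, and that $\E\sup_{t\ge0}e^{-\gamma t}|\phi_t|<\infty$ for some $\gamma<D$.
\begin{enumerate}[{\rm(i)}]
\item If $\mu$ is non-lattice, then w.p.1
$$\lim_{t\to\infty}e^{-Dt}Z_t[\phi]=\frac{M_\infty}{\lambda(D)}\int_0^\infty e^{-Dt}\,\E\phi_t\,dt .$$
\item If $\mu$ is lattice with span $c$, then w.p.1
$$\lim_{n\to\infty}e^{-Dnc}Z_{nc}[\phi]=\frac{c\,M_\infty}{\lambda(D)}\sum_{m=0}^\infty e^{-Dmc}\,\E\phi_{mc}.$$
\end{enumerate}
In both cases the expectations converge, with $M_\infty$ replaced by $1$ in the limit.
\end{thms}

Part (i) is contained in \cite[Theorem 5.4 and Section 7]{Ne81} and part (ii) in \cite{Ga00b}; see also \cite[Section 3.2]{Ga00}. The condition imposed there on the reproduction law holds because $\E\nu<\infty$. The statement on expectations is the key renewal theorem \cite[Section XI.1]{Fel71}.

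\subsection{Limits of the rescaled curvatures}

Fix $R>\sqrt2$ and put $L:=R|J|$. For $0<r<L$ let
$$\T(r):=\{\s\in\T\setminus\{0\}:\ L\bar r_\s\le r<L\bar r_{\s^-}\}.$$
By \eqref{finite} this set is finite, and $F=\bigcup_{\s\in\T(r)}F_\s$. Further, let
$$H:=\rd\setminus\bigcup_{i\le\nu}U_i,\qquad \T_b(r):=\{\s\in\T(r):\ F_\s(r)\cap H(r)\ne\emptyset\}.$$
For $k\le d-2$ define
$$\Theta:=\esup_{0<r<L}\ \max_{\s\in\T_b(r)}\ r^{-k}\,\Cv\bigg(F(r),\ \partial F_\s(r)\cap\partial\bigcup_{\s'\in\T(r),\,\s'\ne\s}F_{\s'}(r)\bigg),$$
with $\max\emptyset:=0$. For $k\ge d-1$ put $\Theta:=0$. Finally, let
$$R_k(r):=C_k(F(r))-\sum_{i\le\nu}\one_{(0,Lr_i]}(r)\,C_k(F_i(r)).$$

\begin{thms}\label{main}
Let $k\in\{0,\dots,d\}$ and assume that
\begin{enumerate}[{\rm(i)}]
\item $1<\E\nu<\infty$;
\item the open set condition holds and $\Prob(F\cap U\ne\emptyset)>0$.
\end{enumerate}
If $k\le d-2$, assume also that
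\begin{enumerate}[{\rm(i)}]
\setcounter{enumi}{2}
\item w.p.1 the pair $(r,F)$ is regular for a.e.\ $r>0$;
\item $\E\Theta<\infty$ and, unless $\Theta$ is bounded by a constant, all $r_i$ are at least some constant $r_{\min}>0$.
\end{enumerate}
Then the following holds.
\begin{enumerate}[{\rm(I)}]
\item If $\mu$ is non-lattice, then w.p.1
$$\elim_{\ep\to0}\ep^{D-k}C_k(F(\ep))=\frac{M_\infty}{\lambda(D)}\int_0^Lr^{D-k-1}\,\E R_k(r)\,dr .$$
\item If $\mu$ is lattice with span $c$, then w.p.1, for a.e.\ $s\in[0,c)$ and $\ep_n:=e^{-(s+nc)}$,
$$\lim_{n\to\infty}\ep_n^{D-k}C_k(F(\ep_n))=\frac{c\,M_\infty}{\lambda(D)}\sum_{m\in\mathbb Z:\ \ep_m\le L}\ep_m^{D-k}\,\E R_k(\ep_m).$$
\end{enumerate}
Both formulas also hold with $\E C_k$ in place of $C_k$ and $1$ in place of $M_\infty$.
\end{thms}

\begin{rems}
This is \cite[Theorem 2.3.8]{Za11}, with the following points made precise.

(1) A lower bound for the ratios is not listed among the hypotheses in \cite{Za11}. It is, however, used there for every $k$: the constant $r_{\min}$ and a uniform bound for $\#\T(r)$ enter the proof of Lemma 3.1.1 of that paper. In \cite{RWZ23,RWZ25} it is a standing assumption. We need it only for $k\le d-2$ and unbounded $\Theta$, and in that case we make no claim without it.

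(2) In \cite{Za11} the set $H$ is written with $J_i$ in place of $U_i$, and $F_\s$ is identified with $F\cap J_\s$. The proof there needs $F_i(r)\cap F_j(r)\subset H(r)$ for $i\ne j$, and it needs the $F^\s$ to be independent copies of $F$. When cylinders touch, this requires the definitions above. They are those of the restatement in \cite{WZ13} and of \cite{RWZ23}.

(3) In (II) the factor $c$ is missing in \cite{Za11}, and the range $m\ge0$ given there corresponds to $L=1$.
\end{rems}

\begin{cors}\label{average}
Under the assumptions of Theorem \ref{main}, whether or not $\mu$ is lattice, w.p.1
$$\lim_{\delta\to0}\frac1{|\ln\delta|}\int_\delta^1\ep^{D-k}C_k(F(\ep))\,\frac{d\ep}{\ep}=\frac{M_\infty}{\lambda(D)}\int_0^Lr^{D-k-1}\,\E R_k(r)\,dr .$$
The same holds with $\E C_k$ in place of $C_k$ and $1$ in place of $M_\infty$.
\end{cors}

\section{Proofs}\label{proofs}

Throughout, $b$ is the constant from Theorem \ref{appendix}(a) in the Appendix, and $C$ denotes deterministic constants that depend only on the model and on $L$. Put
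$$V(r):=r^{-k}\,\Cv(F(r),H(r)).$$
In Section \ref{boundary} we prove that, for some $\gamma\in(0,D)$,
\begin{equation}\label{key}
V_*:=\esup_{0<r<L}r^\gamma V(r)\quad\text{has finite expectation.}
\end{equation}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{average}}

\emph{The remainder $R_k$.} Let $r<L$. If $k\le d-2$, suppose that $(r,F)$ and all $(r,F_i)$ are regular; by (iii) and scaling this is w.p.1 true for a.e.\ $r$. Since balls are connected, $H(r)^c$ is the disjoint union of the open sets $G_i:=\{x:B(x,r)\subset U_i\}$. On $G_i$ the sets $F(r)$ and $F_i(r)$ coincide, because $U_i$ misses $J_j$ for $j\ne i$. Locality therefore gives
$$R_k(r)=C_k(F(r),H(r))-\sum_{i:\,r\le Lr_i}C_k(F_i(r),G_i^c)+\sum_{i:\,r>Lr_i}C_k(F_i(r),G_i).$$
As $U^c\subset H^i$, we have $G_i^c\subset S_i\big(H^i(r/r_i)\big)$. So, by scaling, the $i$th term of the first sum has modulus at most $r^kV^i(r/r_i)$. Each term of the second sum has modulus at most $br^k$, by Theorem \ref{appendix}(a). Hence
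\begin{equation}\label{envelope}
\esup_{0<r<L}r^{\gamma-k}|R_k(r)|\le V_*+\sum_{i\le\nu}V_*^i+bL^\gamma\nu ,
\end{equation}
and the right side has finite expectation by \eqref{key}.

\smallskip
\emph{The renewal equation.} For $t\ge0$ and $r=Le^{-t}$ put
$$Z_t:=r^{-k}C_k(F(r)),\qquad Y_t:=r^{-k}R_k(r),$$
and let both processes vanish for $t<0$. Scaling gives $Z_t=Y_t+\sum_{i\le\nu}Z^i_{t-W_i}$. Iterating this and using \eqref{finite} we get $Z_t=Z_t[Y]$. By \eqref{envelope} the variable $Y_*:=\esup_{t\ge0}e^{-\gamma t}|Y_t|$ is integrable. Since $r^{D-k}C_k(F(r))=L^De^{-Dt}Z_t$ and $r^{D-k}R_k(r)=L^De^{-Dt}Y_t$, it remains to obtain the conclusions of Theorem \ref{renewal} for $Y$, whose paths need not be right-continuous.

\smallskip
\emph{The non-lattice case.} We use the customary approximation by step functions. For $j\in\N$ let $\phi^+_t$ and $\phi^-_t$ be the essential supremum and infimum of $Y$ over the interval $[l/j,(l+1)/j)$, $l\in\mathbb Z$, that contains $t$. Then $|\phi^\pm_t|\le Y_*e^{\gamma(t+1)}$, so Theorem \ref{renewal}(i) applies to $\phi^\pm$. W.p.1 we have
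$$Z_t[\phi^-]\le Z_t\le Z_t[\phi^+]\quad\text{for a.e. }t,$$
and by Fubini's theorem the expectations satisfy the same inequalities for a.e.\ $t$. By Theorem \ref{appendix}(b), applied to $F$ and the $F_i$, the path of $Y$ is w.p.1 continuous off a null set. Hence w.p.1 $\phi_t^\pm\to Y_t$ for a.e.\ $t$ as $j\to\infty$. By dominated convergence both integrals $\int_0^\infty e^{-Dt}\E\phi^\pm_t\,dt$ tend to $\int_0^\infty e^{-Dt}\E Y_t\,dt$. This proves (I) and its version for the means.

\smallskip
\emph{The lattice case.} By Fubini's theorem, for a.e.\ $u\in[0,c)$ we have w.p.1 $|Y_{u+mc}|\le Y_*e^{\gamma(u+mc)}$ for all $m\ge0$. For such $u$ apply Theorem \ref{renewal}(ii) to $\phi_t:=Y_{u+c\lfloor t/c\rfloor}$. All $W_\s$ are multiples of $c$, so $Z_{nc}[\phi]=Z_{u+nc}$. Therefore w.p.1
\begin{equation}\label{lattice}
\lim_{n\to\infty}e^{-D(u+nc)}Z_{u+nc}=\frac{c\,M_\infty}{\lambda(D)}\sum_{m=0}^\infty e^{-D(u+mc)}\,\E Y_{u+mc},
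\end{equation}
and likewise for the means. Another use of Fubini's theorem interchanges ``for a.e.\ $u$'' and ``w.p.1''. With $u\equiv s+\ln L \pmod c$ this is (II).

\smallskip
\emph{The averages.} Let $\psi_t:=Y_*e^{\gamma t}\one_{[0,\infty)}(t)$. Then $|Z_t|\le Z_t[\psi]$ for a.e.\ $t$, and $Z_t[\psi]$ is non-decreasing in $t$. Theorem \ref{renewal} thus shows that $e^{-Dt}Z_t$ is w.p.1 essentially bounded, and that so is $e^{-Dt}\E|Z_t|$. Put $c:=1$ in the non-lattice case. From (I) or \eqref{lattice} we get by bounded convergence
$$\lim_{n\to\infty}\frac1c\int_{nc}^{(n+1)c}e^{-Dt}Z_t\,dt=\frac{M_\infty}{\lambda(D)}\int_0^\infty e^{-Dt}\,\E Y_t\,dt ,$$
and likewise for the means. Taking arithmetic means gives the corollary. The range of $\ep$ between $1$ and $L$ contributes only a finite integral. \qed

\subsection{Curvature near the boundary}\label{boundary}

We have to prove \eqref{key}. For $\tau\in\T$ the open set condition gives $H\subset\bar S_\tau(H^\tau)$. Consequently,
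\begin{equation}\label{nest}
\bar r_\tau\dist(J^\tau_\eta,H^\tau)\le\dist(J_{\tau\eta},H)\qquad\text{whenever }\tau\eta\in\T .
\end{equation}
For $0<\rho<L$ let $N(\rho)$ be the number of $\s\in\T(\rho)$ with $\dist(J_\s,H)\le4\rho$.

\begin{lems}\label{count}
There is $\beta\in(0,D)$ such that $\E N(\rho)\le C\rho^{-\beta}$ for $0<\rho<L$.
\end{lems}

\begin{proof}
Call $\tau\in\T$ \emph{marginal} if $\dist(J_\tau,H)\le4L\bar r_\tau$, and put
$$a_n(p):=\E\sum_{\tau\in\T_n\text{ marginal}}\bar r_\tau^{\,p}\ \le\ (\E\nu)^n,\qquad p\ge0 .$$
If $\tau\eta$ is marginal, then so is $\tau$, and by \eqref{nest} $\eta$ is marginal for $\theta_\tau\omega$. Independence gives $a_{m+n}(p)\le a_m(p)\,a_n(p)$ for $m,n\ge1$.

By (ii), with positive probability $\nu\ge1$ and $F^1$ meets $U$. Then $F$ has a point $x$ outside the closed set $H$. By \eqref{finite}, for large $m$ a word $\tau\in\T_m$ with $x\in J_\tau$ is not marginal. Since $\E\sum_{\tau\in\T_m}\bar r_\tau^D=1$, it follows that $a_m(D)<1$ for some $m$. By dominated convergence $a_m(\beta)<1$ for some $\beta\in(0,D)$. Hence $\sum_na_n(\beta)<\infty$.

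The parent $\tau$ of a word counted by $N(\rho)$ satisfies $\rho<L\bar r_\tau$, and so it is marginal. Therefore
$$\E N(\rho)\le\E\sum_{\tau\text{ marginal}}\nu_\tau\Big(\frac{L\bar r_\tau}{\rho}\Big)^{\beta}=\Big(\frac L\rho\Big)^{\beta}\,\E\nu\,\sum_{n\ge0}a_n(\beta).\qedhere$$
\end{proof}

\begin{lems}\label{mainlemma}
Assertion \eqref{key} holds for every $\gamma\in(\beta,D)$.
\end{lems}

\begin{proof}
As in \cite{Za11}, we first bound the contribution of a single word: w.p.1, for a.e.\ $r<L$,
\begin{equation}\label{oneword}
\Cv(F(r),F_\s(r))\le(b+\Theta)\,r^k\qquad\text{for all }\s\in\T_b(r).
\end{equation}
Indeed, $r\ge\sqrt2\,|F_\s|$, so by Theorem \ref{appendix}(a) the pair $(r,F_\s)$ is regular and $\Cv(F_\s(r))\le br^k$. This settles $k\ge d-1$, since $\partial F(r)\cap F_\s(r)\subset\partial F_\s(r)$. For $k\le d-2$ let $P$ be the union of the $F_{\s'}(r)$ with $\s'\in\T(r)\setminus\{\s\}$; it is closed. By locality $F_\s(r)\setminus P$ contributes at most $br^k$. The remaining part of $\partial F(r)\cap F_\s(r)$ lies in $\partial F_\s(r)\cap\partial P$ and contributes at most $\Theta r^k$.

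Now fix $\rho\le L/2$ and write $N:=N(\rho)$. For $\s\in\T(\rho)$ put
$$Q_\s:=\esup_{\rho\le r<2\rho}r^{-k}\,\Cv\big(F(r),F_\s(r)\cap H(r)\big).$$
Let $Q_\s:=0$ for all other words, and $Q:=\sum_\s Q_\s$. Then $V(r)\le Q$ for a.e.\ $r\in[\rho,2\rho)$. For $r$ in this interval each $\s\in\T(\rho)$ has a prefix in $\T(r)$, and this prefix belongs to $\T_b(r)$ if $F_\s(r)$ meets $H(r)$. So $Q_\s\le b+\Theta$ by \eqref{oneword}. Moreover, $Q_\s=0$ unless $\s$ is counted by $N$. Thus
\begin{equation}\label{product}
Q\le(b+\Theta)N .
\end{equation}
It suffices to show that
\begin{equation}\label{goal}
\E Q\le C\rho^{-\beta},
\end{equation}
for then summation over $\rho=2^{-n}L$ yields $\E V_*\le C\sum_{n\ge1}2^{-n(\gamma-\beta)}<\infty$. If $\Theta$ is bounded, in particular if $k\ge d-1$, then \eqref{goal} follows at once from \eqref{product} and Lemma \ref{count}.

\smallskip
\emph{Unbounded $\Theta$.} Now $r_i\ge r_{\min}$, and we use a variant of the second moment method. We claim that there is a number $A=C\rho^{-\beta}$ such that
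\begin{equation}\label{decouple}
\E(Q_\s N)\le A\,\E Q_\s\qquad\text{for every word }\s .
\end{equation}
Distinguishing the cases $N\ge2A$ and $N<2A$, we get from \eqref{product}
$$Q\le\frac{QN}{2A}+2A(b+\Theta).$$
So \eqref{decouple} implies $\E Q\le\frac12\E Q+2A(b+\E\Theta)$. Here $\E Q<\infty$, by \eqref{product} and the volume bound $\#\T(\rho)\le(L/(r_{\min}\rho))^d$. Hence \eqref{goal} follows.

To prove \eqref{decouple}, fix $\s$ and work on the event $\s\in\T(\rho)$. Call $\tau\in\T$ \emph{far} if $\dist(J_\tau,J_\s)>4\rho$. Let $\Lambda$ be the set of words in $\T$ that are far or belong to $\T(\rho)$, and have no proper prefix with this property. For $\tau\in\Lambda$ the parent $\tau^-$ is not far, and
\begin{equation}\label{size}
\rho<L\bar r_{\tau^-}\le L\bar r_\tau/r_{\min}.
\end{equation}
Every word of $\T(\rho)$ has a prefix in $\Lambda$. Thus, by \eqref{nest},
\begin{equation}\label{split}
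N\le\#\big(\Lambda\cap\T(\rho)\big)+\sum_{\tau\in\Lambda\setminus\T(\rho)}N^\tau(\rho/\bar r_\tau).
\end{equation}

Fix $\tau$ as well, and let $\mathcal E$ be the event that $\s\in\T(\rho)$ and $\tau\in\Lambda\setminus\T(\rho)$. On $\mathcal E$ the word $\tau$ is far, so neither of $\s,\tau$ is a prefix of the other. A change of $\theta_\tau\omega$ therefore does not affect $\mathcal E$, and on $\mathcal E$ it does not affect $\bar r_\tau$, $F_\s$ or $H$. For $r<2\rho$ it alters $F(r)$ only inside the closed set $J_\tau(2\rho)$, which misses $F_\s(r)$. By locality it leaves $Q_\s$ unchanged, provided both realizations have the almost sure property in (iii). Hence we may integrate over $\theta_\tau\omega$ first, and Lemma \ref{count} gives
$$\E\big(\one_{\mathcal E}\,Q_\s\,N^\tau(\rho/\bar r_\tau)\big)\le C\rho^{-\beta}\,\E\big(\one_{\mathcal E}\,Q_\s\,\bar r_\tau^\beta\big).$$
For $\tau\in\Lambda\cap\T(\rho)$ we simply use $1\le C\rho^{-\beta}\bar r_\tau^\beta$, which follows from \eqref{size}. So \eqref{split} yields
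$$\E(Q_\s N)\le C\rho^{-\beta}\,\E\Big(Q_\s\sum_{\tau\in\Lambda}\bar r_\tau^\beta\Big).$$

It remains to bound the last sum by a constant. Take $x\in J_\s$. For $\tau\in\Lambda$ and $y\in U_\tau$ we have, by \eqref{size},
$$|y-x|\le|J_{\tau^-}|+4\rho+|J_\s|\le6L\bar r_\tau/r_{\min}.$$
The sets $U_\tau$, $\tau\in\Lambda$, are disjoint subsets of $B(x,L)$ with volumes $\bar r_\tau^d\Leb(U)$. Since $0<\beta<d$,
$$\sum_{\tau\in\Lambda}\bar r_\tau^\beta\le C\sum_{\tau\in\Lambda}\int_{U_\tau}|y-x|^{\beta-d}\,dy\le C\int_{B(0,L)}|y|^{\beta-d}\,dy<\infty .$$
This proves \eqref{decouple} and the lemma.
\end{proof}

\section{Appendix -- Boundedness and continuity of curvatures of parallel sets}

\begin{thm}\label{appendix}
Let $K\subset\rd$ be compact and $k\in\{0,\dots,d\}$.
\begin{enumerate}[{\rm(a)}]
\item If $r>0$ and $r\ge\sqrt2\,|K|$, then $(r,K)$ is regular and $\Cv(K(r))\le br^k$, where $b$ depends only on $d$.
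\item If $k\ge d-1$, or if $(r,K)$ is regular for a.e.\ $r$, then $r\mapsto C_k(K(r))$ is continuous off a null set.
\end{enumerate}
\end{thm}

Both statements are known \cite[Theorem 4.1]{Za11}, \cite[Theorem 6.1]{RWZ23}. We derive them from a reach estimate of the kind found in Fu \cite{Fu85} and in \cite{CCLT09}, and from Federer's device of solving \eqref{steiner} for its coefficients.

We may assume $K\ne\emptyset$. Put $X_r:=\{d_K\ge r\}$. For $0<\eta<r$ call $(r,K)$ \emph{$\eta$-steep} if for every $x$ with $|d_K(x)-r|\le\eta$ there is a unit vector $v$ such that
$$\langle v,x-y\rangle\ge\eta\qquad\text{for all }y\in K\cap B(x,r+\eta).$$

\begin{lem}\label{steep}
If $(r,K)$ is $\eta$-steep, then it is regular, and $\widetilde{K(r)}=X_r$ has reach at least $\eta$.
\end{lem}

\begin{proof}
For $x$ and $v$ as in the definition and $0<u<\eta$, treating the points $y\in K$ inside and outside $B(x,r+\eta)$ separately, we get
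\begin{equation}\label{push}
d_K(x+uv)^2\ge\min\{d_K(x)^2+2u\eta,\ (r+\eta-u)^2\}.
\end{equation}
If $d_K(x)=r$, the same computation shows that $x+uw\notin K(r)$ for all $w$ near $v$ and all small $u>0$. So $X_r=\widetilde{K(r)}$, and the tangent cone of $X_r$ at $x$ has interior points. Hence the normal cone contains no line.

Suppose that a point $z$ at distance $t<\eta$ from $X_r$ has two nearest points $p\ne q$ in $X_r$. Let $x:=(p+q)/2$ and $h:=|p-q|/2\le t$. The parallelogram law gives
$$|x-z|^2=t^2-h^2,\qquad d_K(x)^2\ge r^2-h^2 .$$
Thus $x\notin X_r$, and $r-\eta\le d_K(x)<r$. By \eqref{push} with $u:=h^2/(2\eta)$ the point $x+uv$ lies in $X_r$. Therefore
$$t\le\sqrt{t^2-h^2}+\frac{h^2}{2\eta}\le t-\frac{h^2}{2t}+\frac{h^2}{2\eta}<t,$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appendix}]
Let $(r,K)$ be $\eta$-steep. Apply \eqref{steiner} to $X_r$ with $t_j:=j\eta/(d+1)$, $j=1,\dots,d$, and denote its left side by $m_j(B)$. Solving this Vandermonde system we obtain, for $k\le d-1$,
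\begin{equation}\label{vander}
C_k(K(r),\cdot)=\sum_{j=1}^d\alpha_{kj}\,m_j,\qquad m_j(\rd)=\Leb\big(X_r^c\big)-\Leb\big(X_r(t_j)^c\big).
\end{equation}
The $m_j$ are positive measures, and the $\alpha_{kj}$ depend only on $d$ and $\eta$.

(a) By scaling we may assume $r=1$, $0\in K$ and $|K|\le1/\sqrt2$. If $d_K(x)\ge7/8$, then $|x|\ge7/8$. So $v:=x/|x|$ satisfies $\langle v,x-y\rangle\ge7/8-1/\sqrt2>1/8$ for all $y\in K$, and $(1,K)$ is $\frac18$-steep. The assertion follows from Lemma \ref{steep} and \eqref{vander}, since $m_j(\rd)\le\Leb(K(1))\le2^d\kappa_d$.

(b) For $k\ge d-1$ see Section \ref{background}. Let $k\le d-2$. The local maximum values of $d_K$ form a countable set, as each of them is the supremum of $d_K$ over a ball with rational center and radius. Let $r_0$ be any other positive value with $(r_0,K)$ regular. Then $\widetilde{K(r_0)}=X_{r_0}$. Suppose that $d_K(x)=r_0$ and that $y\in K$ is nearest to $x$. Then $y-x$ is normal to $X_{r_0}$ at $x$, because $X_{r_0}$ misses the interior of $B(y,r_0)$. The normal cone is closed, convex and contains no line. So there is a unit vector $v_x$ with $\langle v_x,x-y\rangle>0$ for all such $y$.

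It follows that $(r_0,K)$ is $2\eta$-steep for some $\eta>0$. Otherwise, along a subsequence, there are points $x_n\to x$ at which $\frac1n$-steepness fails. Then $d_K(x)=r_0$, and there are $y_n\in K\cap B(x_n,r_0+\frac1n)$ with $\langle v_x,x_n-y_n\rangle<\frac1n$. A limit point of the $y_n$ contradicts the choice of $v_x$.

Hence $(r,K)$ is $\eta$-steep whenever $|r-r_0|<\eta$. On this interval, by \eqref{vander}, $C_k(K(r))$ is a fixed linear combination of monotone functions of $r$, so it has only countably many discontinuities. Countably many such intervals cover almost all $r>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCLT09} F. Chazal, D. Cohen-Steiner, A. Lieutier and B. Thibert, \emph{Stability of curvature measures}, Comput. Graph. Forum \textbf{28} (2009), 1485--1496; arXiv:0812.1390.

\bibitem{Fa86} K. J. Falconer, \emph{Random fractals}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 559--582.

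\bibitem{Fe59} H. Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. \textbf{93} (1959), 418--491.

\bibitem{Fel71} W. Feller, \emph{An introduction to probability theory and its applications}, Vol. II, 2nd ed., Wiley, New York, 1971.

\bibitem{Fu85} J. H. G. Fu, \emph{Tubular neighborhoods in Euclidean spaces}, Duke Math. J. \textbf{52} (1985), 1025--1046.

\bibitem{Ga00} D. Gatzouras, \emph{Lacunarity of self-similar and stochastically self-similar sets}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1953--1983.

\bibitem{Ga00b} D. Gatzouras, \emph{On the lattice case of an almost-sure renewal theorem for branching random walks}, Adv. in Appl. Probab. \textbf{32} (2000), 720--737.

\bibitem{Gr87} S. Graf, \emph{Statistically self-similar fractals}, Probab. Theory Related Fields \textbf{74} (1987), 357--392.

\bibitem{MW86} R. D. Mauldin and S. C. Williams, \emph{Random recursive constructions: asymptotic geometric and topological properties}, Trans. Amer. Math. Soc. \textbf{295} (1986), 325--346.

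\bibitem{Ne81} O. Nerman, \emph{On the convergence of supercritical general (C-M-J) branching processes}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981), 365--395.

\bibitem{RW10} J. Rataj and S. Winter, \emph{On volume and surface area of parallel sets}, Indiana Univ. Math. J. \textbf{59} (2010), 1661--1685.

\bibitem{RWZ23} J. Rataj, S. Winter and M. Z\"ahle, \emph{Mean Lipschitz-Killing curvatures for homogeneous random fractals}, J. Fractal Geom. \textbf{10} (2023), 1--42; arXiv:2107.14431.

\bibitem{RWZ25} J. Rataj, S. Winter and M. Z\"ahle, \emph{Mean Minkowski content and mean fractal curvatures of random self-similar code tree fractals}, arXiv:2505.04801.

\bibitem{RZ19} J. Rataj and M. Z\"ahle, \emph{Curvature measures of singular sets}, Springer, Cham, 2019.

\bibitem{St76} L. L. Stach\'o, \emph{On the volume function of parallel sets}, Acta Sci. Math. (Szeged) \textbf{38} (1976), 365--374.

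\bibitem{Wi08} S. Winter, \emph{Curvature measures and fractals}, Dissertationes Math. \textbf{453} (2008), 1--66.

\bibitem{WZ13} S. Winter and M. Z\"ahle, \emph{Fractal curvature measures of self-similar sets}, Adv. Geom. \textbf{13} (2013), 229--244; arXiv:1007.0696.

\bibitem{Za11} M. Z\"ahle, \emph{Lipschitz-Killing curvatures of self-similar random fractals}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2663--2684; arXiv:1009.6166.

\end{thebibliography}

\end{document}
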